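\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\So}{\mathcal{S}^{(o)}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Go}{\mathcal{G}^{(o)}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Po}{\Psi^{(o)}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf On Nica's comparison theorem for inverse semigroup
and groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nica proved that the canonical homomorphism from the C*-algebra of an
$\Ft$-inverse semigroup to the C*-algebra of the groupoid of an action
is surjective, or bijective, exactly when its restriction to the
algebra of the idempotents is. We give a short proof based on one
application of the Cauchy--Schwarz inequality. It uses no
disintegration theorem and no countability assumption. We also discuss
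examples coming from partial automorphisms and from localizations.
\end{abstract}

\setcounter{section}{-1}
\numberwithin{equation}{section}
\section{Introduction}

Let $\Sc$ be an $\Ft$-inverse semigroup which acts on a compact space
$\Omega$ by homeomorphisms between compact open subsets, and let $\G$
be the groupoid attached to this action by A.~Nica in \cite{Ni}. There
is a canonical $*$-homomorphism $\Psi:C^*(\Sc)\to C^*(\G)$. It
restricts to a map $\Po:C^*(\So)\to C(\Omega)$ between Abelian
C*-algebras, where $\So$ is the set of idempotents of $\Sc$. The main
theorem of \cite{Ni} (Theorem 6.3, with its Corollary 6.4) says, under
countability assumptions, that $\Po$ decides whether $\Psi$ is
surjective and whether it is an isomorphism.

The substantial point is the faithfulness of $\Psi$. In this note we
obtain it from two observations:

\medskip
(A) every linear combination of elements of $\Sc$ is a sum of pieces
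$a_x$, indexed by the maximal elements of $\Sc$, whose absolute values
$|a_x|$ and $|a_x^*|$ lie in $C^*(\So)$;

\medskip
(B) in any C*-algebra,
$\|\sum a_x\|^2\le\|\sum|a_x|\,\|\cdot\|\sum|a_x^*|\,\|$.

\medskip\noindent
When $\Po$ is faithful, the two norms on the right of (B) can be
computed in $C(\Omega)$. They turn out to be the two suprema in the
definition of the $I$-norm, which is the norm that $C^*(\G)$ is built
from.

The proof in \cite{Ni} uses a conditional expectation for surjectivity.
For faithfulness it inverts $\Psi$ on one closed subspace for each
maximal element, assembles these inverses into a homomorphism on
$C_c(\G)$, and shows that this is bounded by a consequence of
J.~Renault's disintegration theorem (\cite{R}, Corollary II.1.22).
The central case of the theorem, that of the universal groupoid, was
later extended to arbitrary inverse semigroups by A.~Paterson
\cite{Pa}. B.~Steinberg \cite{St} gave an easier proof of that result
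by first identifying the semigroup algebra with an algebra of
functions on the groupoid.

One can sidestep the boundedness question by defining $C^*(\G)$ through
all the algebraic representations of $C_c(\G)$, as R.~Exel does in
\cite{E2}. The work then lies in showing that this is Renault's
algebra. For general \'etale groupoids this was done in \cite{CZ}
(in the second countable case), in \cite{BKM}, and recently in
\cite{Ne}, each time by a form of disintegration. Those papers allow
non-Hausdorff groupoids, which we do not treat. We work with Renault's
definition, and (B) also shows that for our groupoids the two
definitions agree.

The ingredients of our argument are known. The decomposition in (A) is
Nica's, and the idea of working with the dense image of the semigroup
algebra is in \cite{St}. Inequality (B) is the summed form of T.~Kato's
mixed Schwarz inequality \cite{Ka}. The resulting estimate for
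representations of $C_c(\G)$ appears in \cite{BKM}, and for integrated
representations it is a classical use of Cauchy--Schwarz \cite{R}. Our
contribution is to apply (B) directly in $C^*(\Sc)$. This gives the
existence and the boundedness of the inverse of $\Psi$ in a single
line, with no measure theory.

Sections 1 and 2 recall the objects involved. Section 3 contains the
theorem and its complete proof. Section 4, which is not needed for that
proof, applies (B) to the two other isomorphism theorems of \cite{Ni}.

\section{Basic definitions}

Let $\Sc$ be an inverse semigroup with unit $\epsilon$. We write
$\alpha\le\beta$ if $\alpha=\beta\gamma$ for some $\gamma\in\So$. This
partial order is compatible with products and adjoints, and the
elements below $\epsilon$ are exactly the idempotents (see \cite{Pe}).
In particular,
\begin{equation}\label{compatible}
\alpha,\alpha'\le\beta\quad\Longrightarrow\quad
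\alpha^*\alpha'\in\So\ \text{ and }\ \alpha'\alpha^*\in\So,
\end{equation}
since these products lie below $\beta^*\beta$ and $\beta\beta^*$. The
zero of $\Sc$, if there is one, is denoted by $\theta$.

\head{1.1 Definition} $\Sc$ is an {\em $\Ft$-inverse semigroup} if each
non-zero element lies below exactly one maximal element. We list the
maximal elements as $(\beta_x)_{x\in M}$, with $\beta_e=\epsilon$ and
$\beta_{x^{-1}}=\beta_x^*$. When $\beta_x\beta_y$ is non-zero, we define
$x\cdot y\in M$ by $\beta_x\beta_y\le\beta_{x\cdot y}$.

\head{1.2 Definition} An {\em action} of $\Sc$ on a locally compact
Hausdorff space $\Omega$ is a unital $*$-homomorphism from $\Sc$ to the
homeomorphisms between open subsets of $\Omega$, which sends $\theta$
to the empty map. We write $\Omega_\alpha$ for the domain of $\alpha$,
and $\alpha\omega$ for the image of $\omega\in\Omega_\alpha$.

\head{1.3 The algebra $C^*(\Sc)$} This is the universal C*-algebra for
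the unital $*$-representations of $\Sc$ which send $\theta$ to $0$. The
linear span $\B$ of $\Sc$ in $C^*(\Sc)$ is a dense $*$-subalgebra. For
an $\Ft$-inverse semigroup we have
\begin{equation}\label{pieces}
\B=\sum_{x\in M}\B_x,\qquad\text{where }\
\B_x=\operatorname{span}\{\alpha\mid\alpha\le\beta_x\}.
\end{equation}
The closure of $\B_e=\operatorname{span}\So$ is an Abelian
C*-subalgebra, denoted by $C^*(\So)$.

\section{The groupoid and its norms}

\head{2.1 Definition} (\cite{Ni}, 2.2) The groupoid $\G$ of an action
of an $\Ft$-inverse semigroup is the topological disjoint union of the
sets $\G_x=\{x\}\times\Omega_{\beta_x}$, $x\in M$. Its unit space
$\Go=\G_e$ is identified with $\Omega$, and
\[
d(x,\omega)=\omega,\qquad r(x,\omega)=\beta_x\omega,
\]
\[
(x,\beta_y\omega)(y,\omega)=(x\cdot y,\omega),\qquad
(x,\omega)^{-1}=(x^{-1},\beta_x\omega).
\]
Both $d$ and $r$ are one-to-one on each $\G_x$.

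\head{2.2 The algebra $C^*(\G)$} (\cite{R}, Section II.1) The space
$C_c(\G)$ is a normed $*$-algebra for the operations
\[
(fh)(g)=\sum_{g_1g_2=g}f(g_1)h(g_2),\qquad
f^*(g)=\overline{f(g^{-1})},
\]
and the $I$-norm $\|f\|_I=\max(\|f\|_d,\|f\|_r)$, where
\[
\|f\|_d=\sup_{\omega}\sum_{d(g)=\omega}|f(g)|,\qquad
\|f\|_r=\sup_{\omega}\sum_{r(g)=\omega}|f(g)|.
\]
Let $\|f\|$ be the supremum of $\|\pi(f)\|$ over all $I$-contractive
$*$-representations $\pi$. Then $C^*(\G)$ is the completion of
$C_c(\G)$ for this norm, and
\begin{equation}\label{norms}
\|f\|_\infty\le\|f\|\le\|f\|_I .
\end{equation}
The first inequality holds because the values of $f$ are matrix entries
of the left convolutions by $f$ on the spaces $l^2(d^{-1}(\omega))$,
and these representations are $I$-contractive by Schur's test. For $f$
supported in one $\G_x$, the three norms in \eqref{norms} are equal. In
particular the closure $C^*(\Go)$ of $C_c(\Omega)$ is $C_0(\Omega)$.

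\head{2.3 Remark} For an element $a$ of a C*-algebra we write
$|a|=(a^*a)^{1/2}$. Every $f\in C_c(\G)$ is the finite sum of its
restrictions $f_x$ to the sets $\G_x$ (extended by zero). Since $r$ is
one-to-one on $\G_x$, the convolution $f_x^*f_x$ is supported in
$\Omega$. It equals $|f(x,\omega)|^2$ at $\omega\in\Omega_{\beta_x}$,
and $0$ elsewhere. Hence $|f_x|\in C_c(\Omega)$, and $\sum_x|f_x|$ is
the function $\omega\mapsto\sum_{d(g)=\omega}|f(g)|$. Applying this to
$f$ and to $f^*$, we get
\begin{equation}\label{sums}
\Big\|\sum_x|f_x|\Big\|=\|f\|_d,\qquad
\Big\|\sum_x|f_x^*|\Big\|=\|f\|_r .
\end{equation}

\section{The comparison theorem}

In this section $\Sc$ is an $\Ft$-inverse semigroup acting on $\Omega$,
and every $\Omega_\alpha$ is assumed to be compact. In particular
$\Omega=\Omega_\epsilon$ is compact.

\head{3.1 The homomorphism $\Psi$} For non-zero $\alpha\le\beta_x$ put
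$A(\alpha)=\{x\}\times\Omega_\alpha$, a compact open subset of $\G_x$,
and put $A(\theta)=\emptyset$. Clearly $A(\alpha^*)=A(\alpha)^{-1}$.
If also $\alpha'\le\beta_y$, the composable pairs in
$A(\alpha)\times A(\alpha')$ are the pairs
$((x,\alpha'\omega),(y,\omega))$ with $\omega\in\Omega_{\alpha\alpha'}$.
Their products $(x\cdot y,\omega)$ run once through $A(\alpha\alpha')$,
because $\alpha\alpha'\le\beta_x\beta_y\le\beta_{x\cdot y}$ whenever
such a pair exists.

Thus $\alpha\mapsto\chi_{A(\alpha)}$ preserves products, adjoints, the
unit and the zero. It extends to a $*$-homomorphism
$\Psi:C^*(\Sc)\to C^*(\G)$. The functions in $\Psi(\B_x)$ are supported
in $\G_x$. So if $a=\sum a_x\in\B$ is decomposed as in \eqref{pieces},
and $f=\Psi(a)$, then
\begin{equation}\label{graded}
\Psi(a_x)=f_x,\qquad x\in M.
\end{equation}
Also, $\Psi$ restricts to a map $\Po:C^*(\So)\to C(\Omega)$.

\bigskip
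The following is Theorem 6.3 of \cite{Ni}, without the assumptions that
$\Sc$ be countable and $\Omega$ second countable.

\head{3.2 Theorem} In the setting above:

$1^o$ $\Psi$ is surjective exactly when $\Po$ is surjective.

$2^o$ $\Psi$ is bijective exactly when $\Po$ is bijective.

\head{Proof} $1^o$ Homomorphisms of C*-algebras have closed range, so
only density is in question.

Suppose $\Psi$ is surjective. Given $h\in C(\Omega)$ and $\delta>0$,
choose $a\in\B$ with $\|h-\Psi(a)\|<\delta$. Restricting to $\G_e$, and
using \eqref{norms} and \eqref{graded}, we get
$\|h-\Psi(a_e)\|_\infty<\delta$. So $\Po$ is surjective.

Suppose $\Po$ is surjective, so that $\Psi(\B_e)$ is uniformly dense in
$C(\Omega)$. For $b\in\B_e$, the function $\Psi(\beta_xb)$ is supported
in $\G_x$, where it is given by $(x,\omega)\mapsto\Psi(b)(\omega)$.
Since $\Omega_{\beta_x}$ is open and closed, these functions are
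uniformly dense in $C(\G_x)$, and there the uniform norm is the
$I$-norm. Summing over $x$,
\begin{equation}\label{dense}
\Psi(\B)\ \text{ is dense in $C_c(\G)$ for the $I$-norm.}
\end{equation}
By \eqref{norms}, $\Psi$ is surjective.

\medskip
$2^o$ If $\Psi$ is bijective, then its restriction $\Po$ is injective,
and $\Po$ is surjective by $1^o$. The converse rests on inequality (B).

\head{3.2.1 Lemma} For elements $a_1,\dots,a_n$ of a C*-algebra,
\[
\Big\|\sum a_i\Big\|^2\le
\Big\|\sum|a_i|\Big\|\cdot\Big\|\sum|a_i^*|\Big\| .
\]

\head{Proof of Lemma 3.2.1} Represent the algebra faithfully on a
Hilbert space, and take polar decompositions $a_i=u_i|a_i|$. Then
$u_i|a_i|u_i^*=|a_i^*|$, so for unit vectors $\xi,\eta$ the
Cauchy--Schwarz inequality gives
\[
\Big|\sum\langle a_i\xi,\eta\rangle\Big|^2
=\Big|\sum\big\langle|a_i|^{1/2}\xi,\,
|a_i|^{1/2}u_i^*\eta\big\rangle\Big|^2
\le\sum\langle|a_i|\xi,\xi\rangle\cdot
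\sum\langle|a_i^*|\eta,\eta\rangle .
\]
Taking the supremum over $\xi$ and $\eta$ proves the lemma.

\bigskip
Suppose now that $\Po$ is bijective, hence isometric. Let
$a=\sum a_x\in\B$ and $f=\Psi(a)$. By \eqref{compatible}, $a_x^*a_x$
and $a_xa_x^*$ lie in $\B_e$. So $|a_x|$ and $|a_x^*|$ lie in
$C^*(\So)$, and by \eqref{graded} their images under $\Po$ are $|f_x|$
and $|f_x^*|$. The lemma and \eqref{sums} give
\[
\|a\|^2\le\Big\|\sum|a_x|\Big\|\cdot\Big\|\sum|a_x^*|\Big\|
=\|f\|_d\,\|f\|_r\le\|\Psi(a)\|_I^2 .
\]
Therefore $\Psi(a)\mapsto a$ is a well-defined $I$-contractive
$*$-homomorphism from $\Psi(\B)$ to $C^*(\Sc)$. By \eqref{dense} it
extends by continuity to an $I$-contractive $*$-homomorphism on
$C_c(\G)$. The definition of the norm of $C^*(\G)$ now gives
$\|a\|\le\|\Psi(a)\|$ for all $a\in\B$. So $\Psi$ is isometric, and it
is surjective by $1^o$. {\bf QED}

\bigskip
Let $Z$ be the spectrum of $C^*(\So)$, and let $\psi:\Omega\to Z$ be
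the map dual to $\Po$. For $\gamma\in\So$, the character $\psi(\omega)$
takes the value $1$ at $\gamma$ if $\omega\in\Omega_\gamma$, and the
value $0$ otherwise. Since $\Omega_\alpha=\Omega_{\alpha^*\alpha}$,
Gelfand duality turns Theorem 3.2 into Corollary 6.4 of \cite{Ni}:

\head{3.3 Corollary} $\Psi$ is surjective exactly when $\psi$ is
injective, that is, when the sets $\Omega_\alpha$ separate the points
of $\Omega$. It is an isomorphism exactly when $\psi$ is bijective.

\head{3.4 Example} Let $\Omega$ be the compact space of multiplicative
maps $\zeta:\So\to\{0,1\}$ with $\zeta(\epsilon)=1$ and
$\zeta(\theta)=0$. The semigroup acts on it by
$(\alpha\zeta)(\gamma)=\zeta(\alpha^*\gamma\alpha)$, with
$\Omega_\alpha=\{\zeta\mid\zeta(\alpha^*\alpha)=1\}$. Restriction of
characters to $\So$ is an injective map $Z\to\Omega$, and it sends
$\psi(\zeta)$ to $\zeta$. So $\psi$ is bijective, and
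$C^*(\Sc)\simeq C^*(\G)$ for this action (compare \cite{Ni}, Remark
6.6).

\section{Examples: partial automorphisms and localizations}

Here $\Omega$ is locally compact and the domains are only assumed to be
open. Besides the groupoids of 2.1, we allow the groupoid of a single
homeomorphism $\beta$ between open subsets of $\Omega$. It is given by
the formulas of 2.1 with $M=\mathbb{Z}$, $\beta_n=\beta^n$ and
$n\cdot m=n+m$, and 2.2 and 2.3 apply to it unchanged.

\head{4.1 Proposition} Every $*$-representation $\pi$ of $C_c(\G)$ on a
Hilbert space is $I$-contractive. Hence $C^*(\G)$ is the enveloping
C*-algebra of the $*$-algebra $C_c(\G)$.

\head{Proof} Each $h\in C_c(\Omega)$ belongs to the C*-algebra
$C_0(\{h\neq0\})\subseteq C_c(\Omega)$. So $\|\pi(h)\|\le\|h\|_\infty$,
and $\pi(h)\ge0$ if $h\ge0$. It follows that $|\pi(f_x)|=\pi(|f_x|)$
and $|\pi(f_x)^*|=\pi(|f_x^*|)$ for $f\in C_c(\G)$. Lemma 3.2.1 and
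\eqref{sums} give $\|\pi(f)\|^2\le\|f\|_d\|f\|_r$. {\bf QED}

\bigskip
This replaces the disintegration theorem in Theorems 4.1 and 5.1 of
\cite{Ni}. The remaining, algebraic, steps below are Nica's, in
condensed form. Functions are extended by zero where necessary.

\head{4.2 Example} (partial automorphisms) Exel's covariance algebra
\cite{E1} of the homeomorphism $\beta$ is the enveloping C*-algebra of
the $l^1$-direct sum $L$ of the spaces $C_0(\Dom\beta^n)\delta_n$, with
\[
(f\delta_n)(h\delta_m)=f\cdot(h\circ\beta^n)\,\delta_{n+m},\qquad
(f\delta_n)^*=(\bar f\circ\beta^{-n})\,\delta_{-n}.
\]
We show that it is isomorphic to $C^*(\G)$. The finite sums of elements
$f\delta_n$ with $f\in C_c(\Dom\beta^n)$ form a dense $*$-subalgebra
$L_c$. Send such an $f\delta_n$ to the function $f\circ r$ on
$\G_{-n}$. Since $d=\beta^n\circ r$ on $\G_{-n}$, this turns the
formulas above into those of 2.2. We obtain a $*$-isomorphism
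$T:L_c\to C_c(\G)$ with $\|Ta\|_I\le\|a\|_1$. By Proposition 4.1, every
$*$-representation of $L_c\simeq C_c(\G)$ is contractive for both
norms, so the two enveloping C*-algebras coincide.

\head{4.3 Example} (localizations) Let $\Sc$ be an $\Ft$-inverse
semigroup of homeomorphisms between open subsets of $\Omega$, whose
domains form a basis of the topology. We use A.~Kumjian's construction
\cite{Ku} in the form given in \cite{Ni}, Section 5. Let $D$ be the
direct sum over $\alpha\in\Sc$ of the spaces of pairs $(\alpha,f)$,
$f\in C_c(\Omega_\alpha)$, with
\[
(\alpha,f)(\alpha',f')=(\alpha\alpha',(f\circ\alpha')\cdot f'),\qquad
(\alpha,f)^*=(\alpha^*,\bar f\circ\alpha^*).
\]
A finite sum $\sum(\alpha_i,f_i)$ is {\em coherent} if there are open
sets $U_i$ with
$\operatorname{supp}f_i\subseteq U_i\subseteq\Omega_{\alpha_i}$ such
that $\alpha_i=\alpha_j$ on $U_i\cap U_j$. Call $\|\sum f_i\|_\infty$
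its {\em size}. Let $J$ be the span of the coherent sums of size $0$.
Let $p(\xi)$ be the infimum of the total size, over all decompositions
of $\xi\in D$ into coherent sums, and put
$J_o=\{\xi\mid\inf_{\eta\in J}p(\xi-\eta)=0\}$. Kumjian's algebra is
the enveloping C*-algebra of $D/J_o$. We show that it is isomorphic to
$C^*(\G)$.

For $\alpha\le\beta_x$, let $\rho(\alpha,f)$ be the function $f\circ d$
on $\G_x$. This defines a $*$-homomorphism of $D$ onto $C_c(\G)$, and
by Proposition 4.1 it is enough to check that $\ker\rho=J_o$. If
$\rho(\xi)=0$, grouping the terms of $\xi$ according to $x$ shows that
$\xi\in J\subseteq J_o$.

For the other inclusion, consider a coherent sum $\xi$ and a point
$\omega\in U_i\cap U_j$. There is $\gamma\in\So$ with
$\omega\in\Omega_\gamma\subseteq U_i\cap U_j$. Then
$\alpha_i\gamma=\alpha_j\gamma$ is non-zero, so $\alpha_i$ and
$\alpha_j$ lie below the same maximal element. Consequently
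$\|\rho(\xi)\|_\infty$ equals the size of $\xi$. Thus $\rho$ vanishes
on $J$ and satisfies $\|\rho(\cdot)\|_\infty\le p$ on $D$, so it
vanishes on $J_o$.

\begin{thebibliography}{99}

\bibitem{BKM} K. Bardadyn, B.K. Kwa\'sniewski, A. McKee.
Banach algebras associated to twisted \'etale groupoids: inverse
semigroup disintegration and representations on $L^p$-spaces,
arXiv:2303.09997.

\bibitem{CZ} L.O. Clark, J. Zimmerman.
A Steinberg algebra approach to \'etale groupoid C*-algebras,
arXiv:2203.00179.

\bibitem{E1} R. Exel.
Circle actions on C*-algebras, partial automorphisms, and a generalized
Pimsner--Voiculescu exact sequence, J. Funct. Anal. 122(1994), 361--401.

\bibitem{E2} R. Exel.
Inverse semigroups and combinatorial C*-algebras,
Bull. Braz. Math. Soc. 39(2008), 191--313.

\bibitem{Ka} T. Kato.
Notes on some inequalities for linear operators,
Math. Ann. 125(1952), 208--212.

\bibitem{Ku} A. Kumjian.
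On localizations and simple C*-algebras,
Pacific J. Math. 112(1984), 141--192.

\bibitem{Ne} S. Neshveyev.
A disintegration theorem for non-second-countable \'etale groupoids,
arXiv:2607.06010.

\bibitem{Ni} A. Nica.
On a groupoid construction for actions of certain inverse semigroups,
arXiv:funct-an/9305001.

\bibitem{Pa} A.L.T. Paterson.
Groupoids, inverse semigroups, and their operator algebras,
Birkh\"auser, 1999.

\bibitem{Pe} M. Petrich.
Inverse semigroups, John Wiley, 1984.

\bibitem{R} J. Renault.
A groupoid approach to C*-algebras,
Lecture Notes in Math. 793, Springer Verlag, 1980.

\bibitem{St} B. Steinberg.
A groupoid approach to discrete inverse semigroup algebras,
Adv. Math. 223(2010), 689--727.

\end{thebibliography}
\end{document}
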